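\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{preview}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
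\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\DR}{\mathrm{DR}}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}

\title{Affine braid varieties and diagonal coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the cohomology and weight filtration of the affine braid varieties attached to translations, in every type and for every weight. The answer is the cohomology of an explicit nilpotent Lie superalgebra, and Opdam's trace formula is its Euler characteristic. For the variety used by Banaian et al.\ to count labeled trees, we obtain the Koszul homology of the ring of diagonal coinvariants. The diagonal coinvariants themselves are the cohomology of a fiber of a map to a torus, with the two sets of variables acting by monodromy and by Chern classes, and Haglund's $q,t$-polynomial records the mixed Hodge numbers of this fiber.
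\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Introduction}
For a sum $\lambda$ of positive coroots, put
\[
\Kos_\lambda(q,t)=\sum_{(a_\alpha)}\ \prod_{a_\alpha>0}(q-1)(1-t)\,\frac{q^{a_\alpha}-t^{a_\alpha}}{q-t},
\]
where the sum is over the Kostant partitions $\lambda=\sum a_\alpha\alpha$. Two quite different things are known to be computed by this polynomial:
\begin{itemize}
\item at $t=q^{-1}$, up to a power of $q$, the number of $\FF_q$-points of an affine braid variety $R_\lambda$ (\emph{Opdam's trace formula}~\cite{Opd03}); and
\item for $\lambda_n=(1,\ldots,1,1-n)$, up to the factor $((q-1)(1-t))^{n-1}$, the bigraded Hilbert series of the ring $\DR_{n-1}$ of diagonal coinvariants (\emph{Haglund's identity}~\cite{Hag11}).
\end{itemize}

Galashin, Lam, and Williams combined these facts to show that $|R_{\lambda_n}(\FF_q)|=(q-1)^{2n-2}[n]_q^{n-2}$~\cite{Wil23}. Banaian, Hoang, Kelley, Miller, Stack, Stephen, and Williams then deduced Cayley's formula by matching certain Deodhar components of $R_{\lambda_n}$ with labeled trees~\cite{BHK}. This argument compares two formulas and discards one of Haglund's variables. It does not say whether the variety sees the second variable, or the ring $\DR_{n-1}$.

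In finite type, Galashin and Lam found the $q,t$-Catalan numbers in the mixed Hodge structure of positroid varieties~\cite{GL24}. The point count suggests the affine analogue
\begin{equation}\label{eq:guess}
H^*(R_{\lambda_n})\overset{?}{\cong}H^*\big((\CC^\times)^{2n-2}\big)\otimes \DR_{n-1},
\end{equation}
but this already fails for $n=3$ (Example~\ref{ex:betti}). In this paper, we determine the cohomology of every $R_\lambda$, and we find where the diagonal coinvariants occur. Cohomology has complex coefficients throughout.

\subsection{Affine braid varieties}
Let $G$ be a semisimple group with maximal torus $T$. The variety $R_\lambda$ is an open Richardson variety in the affine flag variety of $G$. Its dimension $\ell$ is twice the height of $\lambda$. The torus enters in two ways: it acts on $R_\lambda$, and it is the target of an invariant map $\delta\colon R_\lambda\to T$.

\subsection{Commuting pairs}
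Let $\fb=\ft\oplus\fn$ be a Borel subalgebra for the Langlands dual group, and let $S=\CC[\ft\times\ft]$. The equation $[X,Y]=0$ on $\fb\times\fb$ gives a finite complex $K_\lambda$ of free bigraded $S$-modules. Its fiber $\overline K_\lambda$ at the origin computes the weight-$\lambda$ part of the cohomology of the Lie superalgebra $\fn\otimes\bigwedge\CC^2$. The Euler characteristic of $\overline K_\lambda$ is $\Kos_\lambda(q,t)$.

\subsection{Cohomology}
Our first theorem lifts Opdam's formula to cohomology.

\begin{preview}{Theorem~\ref{thm:cohomology}}
For every $G$ and $\lambda$, only even weights occur in $H^*_c(R_\lambda)$, and
\[
\gr^W_{2p}H^i_c(R_\lambda)\cong\bigoplus_{\substack{\ell+c+2b=i\\ \ell/2+b-a=p}}H^c(\overline K_\lambda)_{a,b}.
\]
\end{preview}

Equivalently, this computes the extension groups between any two Wakimoto sheaves in characteristic zero. Maltoni studied that problem, with modular coefficients, in type $\widetilde A_1$~\cite{Mal23}. Our proof uses Bezrukavnikov's equivalence~\cite{Bez16}. Commuting pairs were linked to the affine Hecke category by Ben-Zvi, Nadler, and Preygel~\cite{BZNP}. In type $A$, Gorsky and Negu\c{t} proposed that Wakimoto objects should match line bundles on a stack of commuting triangular matrices~\cite{GN22,GN24}.

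\subsection{Covers}
The variables of $S$ also have a topological meaning. Let $\widetilde R_\lambda$ be the pullback along $\delta$ of the universal cover of $T$. Let $K^\times_\lambda$ be the variant of $K_\lambda$ in which $X$ is replaced by a group element.

\begin{preview}{Theorem~\ref{thm:cover}}
For every $G$ and $\lambda$, there is an isomorphism
\[
H^i_{T,c}(\widetilde R_\lambda)\cong\bigoplus_{\ell+c+2b=i}H^c(K_\lambda^\times)_b
\]
compatible with the actions of the deck group and of $H_T^*(\mathrm{pt})$.
\end{preview}

The idea of keeping both sets of parameters comes from the $y$-ification of Gorsky and Hogancamp~\cite{GH22}. The proof uses a preprint of Dhillon and Taylor~\cite{DT25}, on which only Sections~\ref{sec:covers} and~\ref{sec:fibers} depend.

\subsection{Diagonal coinvariants}
For $G=\mathrm{SL}_n$, the ring $S$ has two sets of $n-1$ variables. The ring $\DR_{n-1}$ is its quotient by the positive-degree invariants of the symmetric group $\mathfrak S_{n-1}$. We prove that the only cohomology of $K_{\lambda_n}$ is $\DR_{n-1}$ (Theorem~\ref{thm:exact}), which lifts Haglund's identity. The correct form of~\eqref{eq:guess} follows.

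\begin{preview}{Corollary~\ref{cor:tor}}
$H^*_c(R_{\lambda_n})\cong\Tor^S_*(\DR_{n-1},\CC)$.
\end{preview}

\subsection{Fibers}
Our main theorem recovers the diagonal coinvariants themselves. Put $F_\lambda=\delta^{-1}(1)/T$.

\begin{preview}{Theorem~\ref{thm:main}}
There is an isomorphism of $S$-modules $H^*_c(F_{\lambda_n})\cong\DR_{n-1}$, where one set of variables acts by logarithms of monodromy and the other by Chern classes. With $h=\binom{n-1}{2}$,
\[
\Hilb(\DR_{n-1};q,t)=\sum_{a,b}q^at^b\,\dim\gr^W_{2(h+b-a)}H_c^{2(h+b)}(F_{\lambda_n}).
\]
\end{preview}

In particular, the number $n^{n-2}$ of trees is the total Betti number of $F_{\lambda_n}$. For the Fuss--Catalan weights proposed in~\cite{Wil23,BHK}, we show that $H_c^*(F_\lambda)$ is again even, of dimension $(k(n-1)+1)^{n-2}$. We do not determine its weight filtration in that case.

\begin{remark}
Hikita~\cite{Hik14} and Carlsson and Oblomkov~\cite{CO18} found the diagonal coinvariants in the homology of an affine Springer fiber. That variety is projective and its homology is pure, so the second grading has to come from an additional filtration. The variety $F_{\lambda_n}$ is affine, and its mixed Hodge structure carries both gradings.
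\end{remark}

Sections~\ref{sec:varieties}--\ref{sec:fibers} follow the order of the subsections above, and Section~\ref{sec:future} lists some open questions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Affine braid varieties}\label{sec:varieties}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $G$ be a connected semisimple complex group, with maximal torus $T$ and opposite Borel subgroups $B^\pm$. Write $\Lambda$ for the cocharacter lattice, $\Phi^+\subset\Lambda$ for the positive coroots, and $Q^+$ for their nonnegative integer span.

Let $I\subset G[[z]]$ be the preimage of $B^+$, and let $U$ be its prounipotent radical. Let $U^-\subset G[z^{-1}]$ be the preimage of the unipotent radical of $B^-$. The affine flag variety $\cB=G((z))/I$ has cells $\cB_v=UvI/I$ and opposite cells $\cB^v=U^-vI/I$. We fix a one-parameter subgroup $\sigma$ of the product of $T$ with loop rotation that flows each $\cB_v$ to $vI$ in one direction, and each $\cB^v$ to $vI$ in the other.

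\begin{definition}
For $\lambda\in Q^+$, choose $\mu\in\Lambda$ with $\mu$ and $\mu+\lambda$ dominant, taking $\mu=0$ if $\lambda$ is dominant. Let $u=z^{-\mu}$ and $w=z^{-\mu-\lambda}$ be the corresponding translations. The \emph{affine braid variety} of $\lambda$ is
\[
R_\lambda=\cB_w\cap\cB^u.
\]
\end{definition}

This is a smooth affine variety of dimension $\ell=\ell(w)-\ell(u)=2\operatorname{ht}(\lambda)$, defined over $\mathbb Z$. Its point count is a Kazhdan--Lusztig $R$-polynomial, which has degree $\ell$ and nonzero constant term~\cite{KL79}. All our results hold for every choice of $\mu$.

\begin{example}
For $G=\mathrm{SL}_n$, the variety $R_{\lambda_n}$ is the braid variety of the reduced word $[s_0,s_1,\ldots,s_{n-1}]^{n-1}$ studied in~\cite{BHK}. Our running example is $R_{\lambda_3}$, of dimension $6$.
\end{example}

The $T$-bundle $\widehat\cB=G((z))/U\to\cB$ has the section $UwU/U$ over $\cB_w$ and the section $U^-uU/U$ over $\cB^u$. Over $R_\lambda$ we may compare them.

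\begin{definition}
Define $\delta\colon R_\lambda\to T$ by the condition $gu\in Uw\,\delta(guI)\,U$, for $g\in U^-$ with $guI\in R_\lambda$.
\end{definition}

The map $\delta$ is $T$-invariant, because $T$ normalizes $U$ and $U^-$ and commutes with $u$ and $w$.

Write $j_v$ for the inclusion of $\cB_v$ in $\cB$, or of its preimage in $\widehat\cB$. Let $\Sigma=\overline{\cB_w}\cap\cB^u$, which we also embed in $\widehat\cB$ using the second section. The following argument is standard; compare~\cite[Section 4]{RSW14}.

\begin{lemma}\label{lem:slice}
Let $\cF=j_{w!}\mathcal E$ for a local system $\mathcal E$, on either $\cB$ or $\widehat\cB$. The stalk of $j_u^!\cF$ at $u$ is naturally isomorphic to $\RG_c(\Sigma,\cF)=\RG_c(R_\lambda,\mathcal E)$. On $\cB$, the same holds for \'etale sheaves over $\overline{\FF}_q$ with $\mathcal E$ constant.
\end{lemma}

\begin{proof}
The action of $U\cap uU^-u^{-1}$ identifies a neighborhood of $\cB_u$ in $\overline{\cB_w}$ with $\cB_u\times\Sigma$, compatibly with the cells~\cite{KL80}. Its preimage in $\widehat\cB$ is $\cB_u\times\Sigma\times T$. Near $u$, the sheaf $\cF$ is therefore pulled back from $\Sigma$, and the stalk in question is the costalk of $\cF|_\Sigma$ at $u$. Now $\sigma$ contracts $\Sigma$ to $u$, and $\cF|_\Sigma$ is locally constant along its orbits (and equivariant, in the \'etale case). By the contraction principle~\cite[Proposition 3.7.5]{KS90}, \cite{Spr84}, the natural map from the costalk to $\RG_c(\Sigma,\cF)$ is an isomorphism.
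\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Commuting pairs}\label{sec:pairs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\check G\supset\check B\supset\check T$ be the dual group, its negative Borel subgroup, and its maximal torus. Write $\fg\supset\fb\supset\ft$ for their Lie algebras and $\fn=[\fb,\fb]$. Then $\CC[\check T]=\CC[\Lambda]$, and the weights of $\fn^*$ are the elements of $\Phi^+$. The Killing form identifies $\fg/\fb$ with $\fn^*$ and $\fg/\fn$ with $\fb^*$.

\begin{definition}
Let $A=\CC[\fb\times\fb]\otimes\bigwedge\fn^*$ be the Koszul complex of the map $\fb\times\fb\to\fn$, $(X,Y)\mapsto[X,Y]$. Let $K=C^\bullet(\fn,A)$ be the Chevalley--Eilenberg complex with coefficients in $A$, and let $K_\lambda$ be its $\lambda$-weight space.
\end{definition}

Explicitly, $K$ is the free graded-commutative algebra on the coordinates of four elements:
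\[
\begin{array}{c|cccc}
 & \xi\in\fn & X\in\fb & Y\in\fb & \gamma\in\fn\\ \hline
\text{degree } c & -1&0&0&1\\
\text{bidegree }(a,b) & (1,1)&(1,0)&(0,1)&(0,0)
\end{array}
\]
The differential preserves the bidegree, and is given by
\begin{equation}\label{eq:d}
d\gamma=\tfrac12[\gamma,\gamma],\qquad dX=[\gamma,X],\qquad dY=[\gamma,Y],\qquad d\xi=[\gamma,\xi]+[X,Y].
\end{equation}

Write $x,y$ for the components of $X,Y$ in $\ft$, and $S=\CC[\ft\times\ft]$ for the ring of polynomials in them. Then $K_\lambda$ is a bounded complex of free $S$-modules of finite rank. Put $\overline K_\lambda=K_\lambda\otimes_S\CC$. Setting $x=y=0$ in~\eqref{eq:d} gives the Chevalley--Eilenberg differential of $\fn\otimes\bigwedge\CC^2$. We will often use that $C^\bullet(\fn,M)_\lambda$ computes the rational cohomology $H^*(\check B,M\otimes\CC_{-\lambda})$.

\begin{proposition}\label{prop:euler}
$\sum_{a,b,c}(-1)^cq^at^b\dim H^c(\overline K_\lambda)_{a,b}=\Kos_\lambda(q,t)$.
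\end{proposition}

\begin{proof}
The four generators of weight $\alpha$ contribute the factor
\[
\frac{(1-e^\alpha)(1-qte^\alpha)}{(1-qe^\alpha)(1-te^\alpha)}=1+(q-1)(1-t)\sum_{k\geq1}\frac{q^k-t^k}{q-t}\,e^{k\alpha}.\qedhere
\]
\end{proof}

\begin{example}
The weight $\lambda_3$ has the two Kostant partitions $\alpha_1+2\alpha_2$ and $(\alpha_1+\alpha_2)+\alpha_2$. They contribute $32$ and $16$ to the rank of $K_{\lambda_3}$, and $\Kos_{\lambda_3}=(q-1)^2(1-t)^2(q+t+1)$.
\end{example}

We define $K_\lambda^\times$ in the same way as $K_\lambda$, starting from the map $\check B\times\fb\to\fn$, $(g,Y)\mapsto\Ad_gY-Y$. It is a bounded complex of free $\CC[\check T\times\ft]$-modules of finite rank, and it keeps the gradings by $c$ and $b$.

\begin{definition}
A weight $\lambda\in Q^+$ is \emph{generic} if, for each of its Kostant partitions, the coroots $\alpha$ with $a_\alpha>0$ generate $\Lambda$.
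\end{definition}

\begin{lemma}\label{lem:generic}
If $\lambda$ is generic, then $H^*(K_\lambda)$ is finite-dimensional. Moreover $H^*(K^\times_\lambda)\cong H^*(K_\lambda)$, compatibly with $c$, $b$, and the variables $y$, and with $\nu\in\Lambda$ acting on the right-hand side by $\exp\nu(x)$.
\end{lemma}

\begin{proof}
Filter the fiber of $K_\lambda$ at a point $(x,y)$ by the number of generators in a monomial. The associated graded complex is $\bigoplus_{(a_\alpha)}\bigotimes_\alpha\Sym^{a_\alpha}C_\alpha$, where
\[
C_\alpha=\big[\CC\xi_\alpha\to\CC X_\alpha\oplus\CC Y_\alpha\to\CC\gamma_\alpha\big]
\]
is the Koszul complex of the two numbers $\alpha(x),\alpha(y)$. If $(x,y)\neq0$, then every summand has an exact tensor factor, since $\lambda$ is generic. So $H^*(K_\lambda)$ is supported at the origin. At a point $(g,y)\in\check T\times\ft$, the same argument applies to $K^\times_\lambda$ with $\alpha(g)-1$ in place of $\alpha(x)$. So $H^*(K_\lambda^\times)$ is supported at $(1,0)$.

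We may therefore compute both after completing at $x=0$ and $g=1$. The exponential map identifies the formal neighborhoods of $\fn\subset\fb$ and $\exp\fn\subset\check B$, equivariantly for $\check B$. Finally,
\[
\Ad_{\exp X}Y-Y=\frac{e^{\ad X}-1}{\ad X}\,[X,Y],
\]
and the operator on the right is equivariant and invertible on $\fn$. Hence the two completed complexes are isomorphic.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomology}\label{sec:cohomology}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We express $H^*_c(R_\lambda)$ as a group of extensions, and compute that group using coherent sheaves.

\subsection{Bezrukavnikov's equivalence}
Let $\widetilde\fg=\check G\times^{\check B}\fb$ and $\widetilde{\mathcal N}=\check G\times^{\check B}\fn$. Write $\cO(\nu)$ for the line bundle attached to a character $\nu$ of $\check B$. The \emph{standard object} of $v$ is $j_{v!}\CC[\ell(v)]$, where for \'etale sheaves we identify $\overline\QQ_l$ with $\CC$. For $v=z^{-\nu}$ with $\nu$ dominant, it is one of the Wakimoto sheaves of~\cite{AB09}.

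\begin{theorem}[{\cite[Theorem 1 and Proposition 53]{Bez16}}]\label{thm:bez}
Over $\overline\FF_q$, the $U$-equivariant constructible derived category of $\cB$ is equivalent to $D^b\mathrm{Coh}^{\check G}(\widetilde\fg\times_\fg\widetilde{\mathcal N})$. By construction, for $\nu$ dominant the standard object of $z^{-\nu}$ goes to $\cO(-\nu)$ on the diagonal copy of $\widetilde{\mathcal N}$. The equivalence intertwines Frobenius with the dilation of $\fg$ by $q^{\pm1}$.
\end{theorem}

The sign in the exponent depends on conventions, and we will fix it in the proof of Theorem~\ref{thm:cohomology}. The fiber product here agrees with the derived one~\cite[Section 1.2]{Bez16}.

\subsection{Extensions along a section}
We need the following form of the Hochschild--Kostant--Rosenberg theorem.

\begin{lemma}\label{lem:hkr}
Let $\cX$ be a quotient of a smooth complex variety by an affine algebraic group. Let $\cZ\to\cX$ be a separated morphism representable by derived schemes, with a section $s$. Suppose the relative tangent complex restricts along $s$ to a complex $\TT$ of vector bundles in degrees $0$ and $1$. Then for line bundles $L,L'$ on $\cX$,
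\[
\RHom_\cZ(s_*L,s_*L')\simeq\RG\big(\cX,\Sym(\TT[-1])\otimes L^{-1}\otimes L'\big).
\]
This is natural for morphisms of pairs $(\cZ,s)$ over $\cX$, and for automorphisms of the whole diagram.
\end{lemma}

\begin{proof}
The section is a closed embedding, so $s^*s_*\cO$ is the structure sheaf of $\cX\times_\cZ\cX$. This is the space of based loops in the fibers of $\cZ\to\cX$. Loops in a derived scheme factor through the affinization of the circle, whose algebra of functions is the square-zero extension $C^*(S^1,\CC)\simeq\CC\oplus\CC[-1]$. This identifies the loop space with the shifted tangent bundle~\cite{BZN12,TV11}. The identification is functorial and commutes with base change, so it applies over the stack $\cX$, and its restriction along $s$ reads
\[
s^*s_*\cO\simeq\Sym(\TT^\vee[1]).
\]
Since $L$ extends to $\cZ$ by pullback, $s^*s_*L=s^*s_*\cO\otimes L$. Now use adjunction and dualize each symmetric power. As $\Sym^j(\TT[-1])$ lies in degrees at least $j$, the resulting product over $j$ is a direct sum.
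\end{proof}

\subsection{Opdam's trace formula}

\begin{theorem}\label{thm:cohomology}
For every $G$ and $\lambda\in Q^+$, only even weights occur in $H^*_c(R_\lambda)$, and
\[
\gr^W_{2p}H^i_c(R_\lambda)\cong\bigoplus_{\substack{\ell+c+2b=i\\ \ell/2+b-a=p}}H^c(\overline K_\lambda)_{a,b}.
\]
\end{theorem}

\begin{proof}
Betti numbers and weights can be computed over $\overline\FF_q$ in large characteristic~\cite{Del75}. By adjunction and Lemma~\ref{lem:slice}, $H_c^{\ell+j}(R_\lambda)$ is the group $\Ext^j$ from the standard object of $u$ to that of $w$. By Theorem~\ref{thm:bez}, it is therefore
\[
\Ext^j_\cZ\big(s_*\cO(-\mu),\,s_*\cO(-\mu-\lambda)\big),
\]
where $\cX=\widetilde{\mathcal N}/\check G=\fn/\check B$, $\cZ=(\widetilde\fg\times_\fg\widetilde{\mathcal N})/\check G$, and $s$ is the diagonal.

The projection $\cZ\to\cX$ is a base change of $\widetilde\fg\to\fg$. So at $X\in\fn$ we have
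\[
\TT=\big[\fg/\fb\xrightarrow{\ad X}\fg/\fb\big].
\]
Identify both terms with $\fn^*$, regarding the first as the coordinates of $\xi$ and the second as the coordinates of $Y\in\fn$. Up to sign, the differential becomes $\xi\mapsto[X,Y]$. Thus $\Sym(\TT[-1])$ is $A\otimes_S\CC$, regraded so that $\xi$ has degree $1$ and $Y$ has degree $2$. This new degree is $c+2b$. Lemma~\ref{lem:hkr} gives
\[
H_c^{\ell+j}(R_\lambda)\cong\bigoplus_{c+2b=j}H^c(\overline K_\lambda)_{a,b}.
\]

It remains to find the Frobenius eigenvalues. Under dilation of $\fg$, the coordinates of $X$, $\xi$, $Y$ have weights $1$, $0$, $-1$, so bidegree $(a,b)$ has weight $a-b$. A standard object has only scalar endomorphisms, so its Frobenius structure matches the dilation structure on $s_*\cO(-\nu)$ up to a scalar. Hence Frobenius acts on $H^c(\overline K_\lambda)_{a,b}$ by $\kappa q^{\varepsilon(b-a)}$, where $\kappa$ is independent of $(a,b,c)$ and $\varepsilon=\pm1$ is also independent of $\lambda$.

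Since $\ell$ is even and $\Kos_\lambda$ is symmetric, the Lefschetz formula and Proposition~\ref{prop:euler} give
\begin{equation}\label{eq:opdam}
|R_\lambda(\FF_{q^e})|=\kappa^e\Kos_\lambda(q^{e},q^{-e})\qquad\text{for all }e\geq1.
\end{equation}
Both sides are finite sums of exponential functions of $e$, so they involve the same bases. On the left, the bases are powers of $q$, of which the smallest is $1$ and the largest is $q^\ell$. On the right, they are placed symmetrically about $\kappa$. Thus $\kappa=q^{\ell/2}$.

Finally, take $\lambda$ to be a simple coroot $\alpha$. Then $R_\lambda$ is a surface, and $H^4_c(R_\lambda)$ is spanned by $Y_\alpha$. Its eigenvalue $q\cdot q^\varepsilon$ must equal $q^2$, so $\varepsilon=1$.
\end{proof}

\begin{remark}
With $\kappa=q^{\ell/2}$, Equation~\eqref{eq:opdam} is Opdam's formula for equal parameters. We did not use that formula in the proof.
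\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Covers}\label{sec:covers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we use the analytic topology. For a $T$-space $M$, write $H^*_{T,c}(M)=H^*(BT,\RG_c(M))$.

\begin{definition}
Let $\widetilde R_\lambda\to R_\lambda$ be the pullback of $\exp\colon\Lie T\to T$ along $\delta$.
\end{definition}

The deck group is $\Lambda$, and the action of $T$ lifts because $\delta$ is invariant. We have $H^2_T(\mathrm{pt})=\ft\cong\ft^*$. So $H^*_{T,c}(\widetilde R_\lambda)$ is a module over $\CC[\Lambda]\otimes H_T^*(\mathrm{pt})=\CC[\check T\times\ft]$.

Let $\cH$ be the monoidal stable $\infty$-category of sheaves on $U\backslash\widehat\cB$ that are locally constant along $T$-orbits. Let $\cL=\exp_!\CC$ be the universal local system on $T$. The preimage of $\cB_v$ in $\widehat\cB$ is $\cB_v\times T$, and we put $\Delta_v=j_{v!}\cL[\ell(v)+\dim T]$. The monoidal unit is $\Delta_1$. On the dual side, let $\widetilde G=\check G\times^{\check B}\check B$.

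\begin{theorem}[{\cite[Theorem 1.1 and Section 3]{DT25}}]\label{thm:dt}
There is a monoidal equivalence $\cH\simeq\mathrm{IndCoh}^{\check G}(\widetilde G\times_{\check G}\widetilde G)$. By construction, it identifies the endomorphisms $\CC[\Lambda]$ of the unit with $\CC[\check T]$, and for $\nu$ dominant it sends $\Delta_{z^{-\nu}}$ to $\cO(-\nu)$ on the diagonal.
\end{theorem}

\begin{theorem}\label{thm:cover}
For every $G$ and $\lambda\in Q^+$, there are isomorphisms
\[
H^i_{T,c}(\widetilde R_\lambda)\cong\bigoplus_{\ell+c+2b=i}H^c(K_\lambda^\times)_b
\]
whose sum is an isomorphism of $\CC[\check T\times\ft]$-modules.
\end{theorem}

\begin{proof}
We compute the extensions from $\Delta_u$ to $\Delta_w$ that are equivariant for conjugation by $T$, on both sides of Theorem~\ref{thm:dt}. Signs in the module structures do not matter, since $g\mapsto g^{-1}$ and $Y\mapsto-Y$ induce symmetries of $K_\lambda^\times$.

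We first describe equivariance in terms of the monoidal structure. The endomorphisms of the unit act on $\cH$ from the left and from the right. Make $\cH$ linear over $\CC[\Lambda]$ through $e^\nu\mapsto e^\nu\otimes e^{-\nu}$. Local systems on $T$ are $\CC[\Lambda]$-modules, and this linear structure is their convolution action for the conjugation action of $T$. The constant local system is the augmentation algebra $\CC$. By descent, a conjugation-equivariant object of $\cH$ is therefore a module in $\cH$ over the $\CC[\Lambda]$-algebra $\CC$. In these terms, $H^*_T(\mathrm{pt})$ acts as the self-extension algebra of $\CC$ over $\CC\otimes^L_{\CC[\Lambda]}\CC$.

A module structure on an object $M$ is a map of $\CC[\Lambda]$-algebras $\CC\to\RHom(M,M)$. If $M$ has no negative self-extensions, such a map factors through the ordinary ring $\operatorname{End}(M)$, so it is unique if it exists. This applies to $\Delta_u$ and $\Delta_w$. They are equivariant because $T$ commutes with $u$ and $w$.

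Now we compute in $\cH$. On $\cB_u\times T$, the local system $\cL$ corepresents the stalk at $u$. The restriction of $\Delta_w$ to $\Sigma$ is a shift of the extension by zero of $\delta^*\cL$, by the definition of $\delta$. So Lemma~\ref{lem:slice} gives
\[
\RHom(\Delta_u,\Delta_w)\simeq\RG_c(R_\lambda,\delta^*\cL)[\ell]=\RG_c(\widetilde R_\lambda)[\ell].
\]
The maps involved are $\CC[\Lambda]$-linear. They are also equivariant, since conjugation by $T$ preserves $\Sigma$ and fixes $u$. The equivariant $\Ext^j$ is thus $H^{\ell+j}_{T,c}(\widetilde R_\lambda)$.

On the dual side, the linear structure comes from the ratio of the two maps $\widetilde G\times_{\check G}\widetilde G\to\check T$. So coherent modules over $\CC$ are sheaves on the derived fiber over $1$, which is
\[
\cZ=\big(\widetilde G\times_{\check G\times\check T}\widetilde G\big)/\check G.
\]
(The bar construction computing their extensions involves only coherent complexes, as $\CC$ is perfect over $\CC[\Lambda]$. So it does not matter whether we use $\mathrm{IndCoh}$ or $\mathrm{QCoh}$.) Let $\cX=\widetilde G/\check G=\check B/\check B$, and let $s\colon\cX\to\cZ$ be the diagonal. By the uniqueness above, our two objects are $s_*\cO(-\mu)$ and $s_*\cO(-\mu-\lambda)$.

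The projection $\cZ\to\cX$ is a base change of $\widetilde G\to\check G\times\check T$. So at $g\in\check B$ we have
\[
\TT=\big[\fg/\fb\to(\fg\oplus\ft)/\fb\big]\cong\big[\fg/\fb\xrightarrow{\Ad_g^{-1}-1}\fg/\fn\big].
\]
This is the transpose of the map $\fb\to\fn$, $Y\mapsto\Ad_gY-Y$. As in the proof of Theorem~\ref{thm:cohomology}, Lemma~\ref{lem:hkr} now identifies the equivariant $\Ext^j$ with $\bigoplus_{c+2b=j}H^c(K_\lambda^\times)_b$, linearly over $\CC[\check T]$.

It remains to identify the action of $H^*_T(\mathrm{pt})$. The derived group $\Omega=1\times_{\check T}1$ has coordinate ring $\CC\otimes^L_{\CC[\Lambda]}\CC$, and it acts on $\cZ$ over $\cX$. The action of $H_T^*(\mathrm{pt})=\Ext^*_\Omega(\CC,\CC)$ is the external product followed by pushforward along $\Omega\times\cZ\to\cZ$. By the naturality in Lemma~\ref{lem:hkr}, it is obtained by applying $\Sym$ to the shifted tangent map $\ft[-2]\oplus\TT[-1]\to\TT[-1]$. Up to sign, that map is the inclusion $\ft\subset\fg/\fn$ on the first summand, and it is the identity on the second. So $H^*_T(\mathrm{pt})$ acts by multiplication by polynomials in $y$.
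\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Diagonal coinvariants}\label{sec:coinvariants}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on, $G=\mathrm{SL}_n$ and $m=n-1\geq1$. For $k\geq1$ we consider the weights $k\lambda_n$ and, when $n\geq3$, the Fuss--Catalan weights
\[
\lambda_{k,n}=(1,k,\ldots,k,-k(n-2)-1).
\]
The diagram automorphism of $G$ preserves all our constructions. Applying it, we may assume that $\lambda$ is one of
\[
\text{(A)}\quad(km,-k,\ldots,-k),\qquad\qquad\text{(B)}\quad(k(m-1)+1,-k,\ldots,-k,-1).
\]
No proper nonempty set of coordinates of these weights has sum zero. So the roots in any Kostant partition are the edges of a connected graph on $\{1,\ldots,n\}$, and both weights are generic.

In the proofs of this section we replace $\check G$ by $\mathrm{GL}_n$, with $\fb$ the lower triangular matrices. The diagonal entries of $X,Y$ are $x_j,y_j$, and $S$ is generated by their differences. The replacement only tensors $K_\lambda$ with $\CC[x_1,y_1]$. The $(i,j)$ entry of each of $\xi,X,Y,\gamma$ has weight $\epsilon_j-\epsilon_i$.

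Let $V=\CC^n$, and let $B'\subset\check B$ be the stabilizer of $e_1$. As a $B'$-module, $V=\CC e_1\oplus V'$, where $V'$ is spanned by $e_2,\ldots,e_n$.

\subsection{Polygraphs}
The Hilbert scheme of $n$ points in the plane is the space of commuting pairs $(X,Y)$ with a cyclic vector $v$, modulo $\mathrm{GL}_n$. The representation $V$ descends to the tautological bundle $\cV$. The \emph{isospectral Hilbert scheme} $\mathfrak X_n$ is the reduced variety that also records an ordering of the joint eigenvalues. The \emph{isospectral commuting variety} is defined in the same way, without the vector or the quotient.

\begin{theorem}[{\cite{Hai01}, \cite[Theorem 2.1]{Hai02}}]\label{thm:haiman}
The variety $\mathfrak X_n$ is normal. For $l\geq0$, the higher cohomology of $\cV^{\otimes l}$ on $\mathfrak X_n$ vanishes, and its global sections form the coordinate ring $P(n,l)$ of the polygraph. The module $P(n,l)$ is free over $\CC[y_1,\ldots,y_n]$.
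\end{theorem}

Here $P(n,0)=\CC[x_1,\ldots,x_n,y_1,\ldots,y_n]$, and $P(n,1)$ is generated over $P(n,0)$ by the sections $X^aY^bv$.

\begin{theorem}[{\cite[Sections 3--4]{Gin12}}]\label{thm:ginzburg}
Let $\pi\colon\mathrm{GL}_n\times^{\check B}(\fb\times\fb)\to\mathfrak{gl}_n^2\times\CC^{2n}$ record the two matrices and their diagonals. Then $R\pi_*A$ is concentrated in degree $0$, where it is the algebra of functions on the normalization of the isospectral commuting variety.
\end{theorem}

The next proposition connects these results. Its proof adds one row at a time, as in the tower of flag Hilbert schemes that Gorsky and Negu\c{t} used to obtain sums over Tesler matrices~\cite{GN15}.

\begin{proposition}\label{prop:polygraph}
For $l\geq0$, the cohomology $H^*(B',A\otimes V^{\otimes l})$ is $P(n,l)$, placed in degree $0$.
\end{proposition}

\begin{proof}
Let $W_j\subset\fb\times\fb$ be the open set on which $e_1$ generates $V_j=V/\langle e_{j+1},\ldots,e_n\rangle$ under $X$ and $Y$. We do not assume that $X$ and $Y$ commute. Then $\fb\times\fb=W_1\supset\cdots\supset W_n$. We claim that restriction to $W_n$ does not change the $B'$-equivariant cohomology of $A\otimes V^{\otimes l}$. It suffices to show, for $2\leq j\leq n$, that each term of this complex has no equivariant cohomology on $W_{j-1}$ with support in $Z_j=W_{j-1}\setminus W_j$.

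The sets $W_{j-1}$ and $Z_j$ depend only on the upper left $j\times j$ corners of $X$ and $Y$. Write $W$ and $Z$ for the corresponding sets of corners, and $B'_j$ for the corner of $B'$. Compute the cohomology of the kernel of $B'\to B'_j$ by the torus invariants of its Chevalley--Eilenberg complex. We are left with a bounded complex whose terms are $\RG_Z(W,\cO)\otimes E$, for rational $B_j'$-modules $E$. Each $E$ is built from $V^{\otimes l}$, from the entries of $\xi$, and from the entries of $X,Y,\gamma$ in rows below the $j$th. Among these, only the odd variables $\xi_{j1},\ldots,\xi_{j,j-1}$ involve $\epsilon_j$ negatively. Filtering $E$ by characters, we are reduced to showing that
\begin{equation}\label{eq:local}
H^*\big(B'_j,\RG_Z(W,\cO)\otimes\chi\big)=0\quad\text{if the coefficient of $\epsilon_j$ in $\chi$ is greater than }-j.
\end{equation}

For $2\leq i\leq j$, let $\rho_i\in\CC^{2(j-1)}$ list the first $j-1$ entries in the $i$th rows of $X-x_j$ and $Y-y_j$. A linear relation among the $\rho_i$ is a functional on $V_j$ that kills $e_1$ and is a joint eigenvector with eigenvalues $(x_j,y_j)$. Its kernel is invariant, so $\rho_2,\ldots,\rho_{j-1}$ are independent on $W$. A point of $W$ lies in $Z$ exactly when $e_1$ generates a complement to $\CC e_j$ in $V_j$. This happens exactly when $\rho_j$ lies in the span of $\rho_2,\ldots,\rho_{j-1}$.

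The kernel of $B'_j\to B'_{j-1}$ is $\mathbb G_a^{j-2}\rtimes\mathbb G_m$. Its unipotent part adds linear combinations of $\rho_2,\ldots,\rho_{j-1}$ to $\rho_j$, and changes nothing else. So $W/\mathbb G_a^{j-2}$ is a vector bundle of rank $2(j-1)-(j-2)=j$, with zero section $Z/\mathbb G_a^{j-2}$. The group $\mathbb G_m$ fixes the base, and linear functions on the fibers have weight $-1$. The local cohomology along the zero section therefore has weights at least $j$. This proves~\eqref{eq:local} and the claim.

The group $\check B$ acts transitively on the vectors with nonzero first coordinate, and every cyclic vector is of this kind. So $W_n/B'$ is the space of pairs $(X,Y)$ with a stable flag and a cyclic vector, modulo $\mathrm{GL}_n$. By Theorem~\ref{thm:ginzburg}, flat base change, and the projection formula, our cohomology is that of $\cV^{\otimes l}$ on the normalization of $\mathfrak X_n$. Theorem~\ref{thm:haiman} finishes the proof.
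\end{proof}

\subsection{Haglund's identity}
We will use a standard form of the acyclicity lemma of Peskine and Szpiro.

\begin{lemma}\label{lem:acyclic}
Let $E^\bullet$ be a complex in degrees $p,\ldots,p+e$ over a Noetherian ring. Suppose $f_1,\ldots,f_e$ is a regular sequence on each nonzero term, and each $f_i$ is nilpotent on the cohomology. Then $E^\bullet$ has cohomology only in degree $p+e$.
\end{lemma}

\begin{proof}
By nilpotence, $E^\bullet$ is quasi-isomorphic to its local cohomology complex along $(f_1,\ldots,f_e)$. By regularity, the local cohomology of each term is concentrated in degree $e$.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $\lambda$ be $k\lambda_n$ or $\lambda_{k,n}$. Then $K_\lambda$ is exact except in degree $n-1$. The module $D_\lambda=H^{n-1}(K_\lambda)$ is finite-dimensional, with
\[
\Hilb(D_\lambda;q,t)=\frac{\Kos_\lambda(q,t)}{((q-1)(1-t))^{n-1}}.
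\]
Moreover, $D_{\lambda_n}\cong\DR_{n-1}$ as bigraded $S$-modules.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:generic}, all the differences $x_i-x_j$ and $y_i-y_j$ are nilpotent on $H^*(K_\lambda)$.

\emph{Case (A).} Filter $K_\lambda$ by the number $i$ of factors $\gamma_{21},\ldots,\gamma_{n1}$ in a monomial. By~\eqref{eq:d}, the differential raises $i$ by $0$ or $1$. These generators span the $B'$-module $V'^*$. So the $i$th graded piece computes the cohomology of $B'$ with coefficients in
\[
A\otimes\textstyle\bigwedge^iV'^*\otimes(\det V')^{k}\cong A\otimes\bigwedge^{m-i}V'\otimes(\det V')^{k-1}.
\]
This is a direct summand of some $A\otimes V^{\otimes l}$. By Proposition~\ref{prop:polygraph}, the first page of the spectral sequence is a single complex
\[
E^0\to E^1\to\cdots\to E^m,
\]
whose terms are direct summands of modules $P(n,l)$. Its cohomology is $H^*(K_\lambda)$. By Theorem~\ref{thm:haiman}, the $m$ elements $y_2-y_1,\ldots,y_n-y_1$ form a regular sequence on each term. Lemma~\ref{lem:acyclic} gives exactness outside degree $m$.

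\emph{Case (B).} The last coordinate of $\lambda$ is $-1$, so every monomial contains exactly one off-diagonal generator from row $n$. Let $c_0\in\{-1,0,1\}$ be the degree of this generator, and let $i$ be the number of factors $\gamma_{21},\ldots,\gamma_{m1}$. The differential lowers neither $i$ nor $c_0$, and we filter by $i+c_0$. The off-diagonal entries in row $n$ of each of $\xi,X,Y,\gamma$ span a copy of $V_m$. So each graded piece is a sum of complexes computing
\[
H^*\big(B'_m,\,A_m\otimes\textstyle\bigwedge^{m-1-i}V_m'\otimes(\det V_m')^{k-1}\otimes V_m\big)\otimes\CC[x_n,y_n],
\]
where the subscript $m$ refers to $\mathrm{GL}_m$. By Proposition~\ref{prop:polygraph} for $\mathrm{GL}_m$, the first page is again a single complex. It lies in degrees $-1,\ldots,m$, and its terms are sums of summands of modules $P(m,l)[x_n,y_n]$. The $m+1$ elements $y_2-y_1,\ldots,y_n-y_1,x_n-x_1$ form a regular sequence on these, so Lemma~\ref{lem:acyclic} applies again.

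In both cases, the Hilbert series follows from Proposition~\ref{prop:euler}, since $K_\lambda$ is free over $S$ and $\Hilb(S)=((1-q)(1-t))^{-m}$.

Finally, take $k=1$ in case (A), and put $\omega=\gamma_{21}\cdots\gamma_{n1}$. Then $E^m=P(n,0)\,\omega$. The module $E^{m-1}$ is the summand of $P(n,1)$ corresponding to $V'$. It is generated by the elements
\[
\omega_f=\sum_{j=2}^n f_{j1}\,\frac{\partial\omega}{\partial\gamma_{j1}},\qquad f=X^aY^b.
\]
By~\eqref{eq:d}, $df=\gamma f-f\gamma$. The coefficient of $\gamma_{j1}$ in $df_{j1}$ is thus $f_{11}-f_{jj}$, and the other generators $\gamma_{i1}$ annihilate $\partial\omega/\partial\gamma_{j1}$. So the map $E^{m-1}\to E^m$ sends $\omega_f$ to
\[
\sum_{j=2}^n\big(x_1^ay_1^b-x_j^ay_j^b\big)\,\omega.
\]
We return from $\mathrm{GL}_n$ by setting $x_1=y_1=0$. Then $D_\lambda$ is the quotient of $S=\CC[x_2,\ldots,x_n,y_2,\ldots,y_n]$ by the power sums $\sum_jx_j^ay_j^b$ with $a+b>0$. By Weyl's theorem these generate the diagonal invariants, so $D_\lambda=\DR_{n-1}$.
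\end{proof}

\begin{remark}\label{rem:fuss}
The complex $E^\bullet$ is modeled on Haiman's Koszul resolution of the punctual Hilbert scheme~\cite{Hai98}. For $\lambda_n$, Theorem~\ref{thm:exact} reproves Haglund's identity. For $\lambda_{k,n}$, the Fuss version of that identity~\cite{Hag11} shows that $D_\lambda$ has the Hilbert series of the $k$th higher diagonal coinvariants. In particular, its dimension is $(k(n-1)+1)^{n-2}$.
\end{remark}

\begin{corollary}\label{cor:tor}
$H^*_c(R_{\lambda_n})\cong\Tor^S_*(\DR_{n-1},\CC)$. More generally, $H_c^*(R_\lambda)\cong\Tor_*^S(D_\lambda,\CC)$ for $\lambda=k\lambda_n$ or $\lambda_{k,n}$. The part of $\Tor_j$ in bidegree $(a,b)$ has cohomological degree $\ell+n-1-j+2b$ and weight $\ell+2b-2a$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:exact}, $H^{n-1-j}(\overline K_\lambda)=\Tor_j^S(D_\lambda,\CC)$. Apply Theorem~\ref{thm:cohomology}.
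\end{proof}

\begin{example}\label{ex:betti}
After eliminating two linear forms, $\DR_2$ is $\CC[x,y]/(x,y)^2$, whose Betti numbers over $\CC[x,y]$ are $1,3,2$. Corollary~\ref{cor:tor} and Poincar\'e duality give
\[
\sum_i s^i\dim H^i(R_{\lambda_3})=(1+s)^2(1+s+s^2+2s^3+s^4).
\]
The total is $24$, whereas~\eqref{eq:guess} predicts $48$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fibers}\label{sec:fibers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove the main theorem by passing from the cover $\widetilde R_\lambda$ to a fiber of $\delta$. We keep $\lambda=k\lambda_n$ or $\lambda_{k,n}$, and put $h=\ell/2-m$. For $\lambda_n$ we have $\ell=n(n-1)$, so $h=\binom{n-1}{2}$.

\subsection{Monodromy}

\begin{lemma}\label{lem:free}
The quotient of $T$ by the center of $G$ acts freely on $R_\lambda$.
\end{lemma}

\begin{proof}
Suppose $\tau\in T$ fixes a point of $R_\lambda$. Then it fixes the closure of the $\sigma$-orbit of that point, which joins $uI$ to $wI$. So the lattices $u\CC[[z]]^n$ and $w\CC[[z]]^n$ lie in a connected family of $\tau$-stable lattices. Such a lattice splits along the eigenspaces of $\tau$, and the relative index of each summand is constant in the family. Hence the coordinates of $\lambda$ belonging to each eigenspace have sum zero. This forces $\tau$ to be scalar.
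\end{proof}

So $R_\lambda/T$ is an affine variety, and $\delta$ descends to a map $\bar\delta\colon R_\lambda/T\to T$. We put $F_\lambda=\bar\delta^{-1}(1)$.

For a constructible complex $\cF$ on $T$, let $\cM(\cF)=\RG_c(\Lie T,\exp^*\cF)$. This is a complex of $\CC[\Lambda]$-modules, the \emph{Mellin transform} of Gabber and Loeser~\cite{GaLo}. If $\cF$ is locally constant, then $\cM(\cF)$ is the shifted stalk $\cF_1[-2\dim T]$, with $\Lambda$ acting by monodromy. The next lemma follows from their ideas, and we include a proof.

\begin{lemma}\label{lem:mellin}
If $\cM(\cF)$ has finite-dimensional cohomology, then $\cF$ is locally constant.
\end{lemma}

\begin{proof}
By Verdier duality on $\Lie T$, the functor $\cM$ has a right adjoint. It sends a complex of modules to the associated locally constant complex, shifted by $2\dim T$, and the counit is an isomorphism. Let $\cG$ be the cone of the unit at $\cF$. It is constructible by hypothesis, and $\cM(\cG)=0$. Specializing at the characters of $\Lambda$, we get
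\begin{equation}\label{eq:twists}
H^*_c(T,\cG\otimes L)=0\quad\text{for every rank-one local system }L.
\end{equation}
We show by induction on $\dim T$ that~\eqref{eq:twists} forces $\cG=0$.

Let $T=\CC^\times$, and let $\mathcal P$ be a perverse cohomology sheaf of $\cG$. For general $L$, the ordinary and compactly supported cohomology of $\mathcal P\otimes L$ agree, so both lie in degree $0$ by Artin vanishing. The perverse spectral sequence then degenerates, and~\eqref{eq:twists} shows that $\mathcal P$ has Euler characteristic zero. On $\CC^\times$, this Euler characteristic is the total dimension of the vanishing cycles. So $\cG$ is locally constant. Now~\eqref{eq:twists} says that all derived fibers of the finite-dimensional complex $\cG_1$ over $\CC[\Lambda]$ vanish, and so $\cG=0$.

Let $T=T'\times\CC^\times$. For any $L$ on $\CC^\times$, the compactly supported pushforward of $\cG\otimes L$ to $T'$ satisfies~\eqref{eq:twists}, so it vanishes by induction. By base change, the restriction of $\cG$ to each fiber $\CC^\times$ satisfies~\eqref{eq:twists}, so it vanishes too.
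\end{proof}

\begin{theorem}\label{thm:fiber}
Let $\lambda$ be $k\lambda_n$ or $\lambda_{k,n}$. The sheaves $R^i\bar\delta_!\CC$ are local systems with unipotent monodromy. Let the $x$ variables act on $H_c^*(F_\lambda)$ by logarithms of monodromy, and the $y$ variables by the Chern classes of the torus bundle $\delta^{-1}(1)\to F_\lambda$. Then
\[
H^*_c(F_\lambda)\cong D_\lambda
\]
as $S$-modules, and $H_c^{2(h+b)}(F_\lambda)$ corresponds to the part of $y$-degree $b$. In particular, $H^i_c(F_\lambda)=0$ for odd $i$.
\end{theorem}

\begin{proof}
Let $\cF=R\bar\delta_!\CC$. By Lemma~\ref{lem:free} and base change,
\[
H^{i}_{T,c}(\widetilde R_\lambda)=H_c^{i-m}(\widetilde R_\lambda/T)=H^{i-m}\cM(\cF),
\]
with $H_T^*(\mathrm{pt})$ acting by Chern classes. By Theorem~\ref{thm:cover}, Lemma~\ref{lem:generic}, and Theorem~\ref{thm:exact}, the sum of the left-hand sides is $D_\lambda$. Here $y$-degree $b$ sits at $i=\ell+m+2b$, and $\nu\in\Lambda$ acts by the unipotent operator $\exp\nu(x)$. Since $D_\lambda$ is finite-dimensional, $\cF$ is locally constant by Lemma~\ref{lem:mellin}. So $H^{i-m}\cM(\cF)=H_c^{i-3m}(F_\lambda)$, and $\ell+m+2b-3m=2(h+b)$.
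\end{proof}

\subsection{Hodge numbers}

\begin{theorem}\label{thm:main}
There is an isomorphism of $S$-modules $\DR_{n-1}\cong H^*_c(F_{\lambda_n})$ that sends bidegree $(a,b)$ onto the part of $H_c^{2(h+b)}$ of Hodge type $(h+b-a,\,h+b-a)$. In particular,
\[
\Hilb(\DR_{n-1};q,t)=\sum_{a,b}q^at^b\,\dim\gr^W_{2(h+b-a)}H_c^{2(h+b)}(F_{\lambda_n}).
\]
\end{theorem}

\begin{proof}
Write $H=H_c^*(F_{\lambda_n})$, graded by cohomological degree and by Deligne's splitting. By Theorems~\ref{thm:exact} and~\ref{thm:fiber}, $H\cong\DR_{n-1}$ as an $S$-module, generated in degree $2h$.

The $y$ variables act by Chern classes, so they have type $(1,1)$. The local systems $R^i\bar\delta_!\QQ$ underlie admissible variations of mixed Hodge structure~\cite{Sai90}, and they are unipotent. By Hain and Zucker~\cite{HZ87}, the monodromy map from the Malcev Lie algebra of $\pi_1(T)$ to $\operatorname{End}(H)$ is a morphism of mixed Hodge structures. This Lie algebra is $H_1(T,\QQ)=\QQ(1)^m$. So the $x$ variables have type $(-1,-1)$.

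It follows that $H$ has a homogeneous generator $\eta$, say of type $(p,p')$. All generators of a cyclic module have the same annihilator. So $f\mapsto f\eta$ is an isomorphism $\DR_{n-1}\to H$, and it sends bidegree $(a,b)$ to degree $2(h+b)$ and type $(p+b-a,\,p'+b-a)$.

The ring $\DR_{n-1}$ is a quotient of the tensor product of the two ordinary coinvariant rings, and it maps onto each of them. So its largest $y$-degree is $h$, and the Vandermonde determinant in $y$ is a nonzero element of bidegree $(0,h)$. Its image lies in $H_c^{4h}$, the highest nonzero group. For any variety, the highest nonzero compactly supported cohomology is spanned by the classes dual to its top-dimensional components. Here it therefore has type $(2h,2h)$, and we conclude that $p=p'=h$.
\end{proof}

\begin{example}
The surface $F_{\lambda_3}$ has $H_c^2=\langle x\eta,\eta\rangle$, in weights $0$ and $2$, and $H_c^4=\langle y\eta\rangle$, in weight $4$. These three classes account for the factor $1+q+q^2$ in $|R_{\lambda_3}(\FF_q)|$, which at $q=1$ counts the trees on three vertices.
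\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Future Work}\label{sec:future}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Weights on fibers}
The proof of Theorem~\ref{thm:main} uses that $\DR_{n-1}$ is cyclic. We expect the same description of the Hodge numbers of $F_\lambda$ for $k\lambda_n$ and $\lambda_{k,n}$ when $k>1$. It would follow from a version of Theorem~\ref{thm:cover} that keeps track of Frobenius.

\subsection{Trees}
The bijection of~\cite{BHK} labels $n^{n-2}$ Deodhar components of $R_{\lambda_n}$ by trees. Do these components determine a basis of $H^*_c(F_{\lambda_n})$, and hence of $\DR_{n-1}$? If so, which statistics on trees give the bidegrees?

\subsection{Other types}
For which $G$ and $\lambda$ does $K_\lambda$ have cohomology in a single degree? Each such pair gives an analogue of the diagonal coinvariants, whose Koszul homology is $H_c^*(R_\lambda)$ by Theorem~\ref{thm:cohomology}.

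\end{document}
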